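\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\M{{\mathcal M}}
\newcommand\T{{\mathcal T}}
\newcommand\D{{\mathbb D}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Intersections of theta-null divisors in $\M_g$ for large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An even theta constant vanishes along a divisor in the moduli space of curves of genus $g$. It is a classical question whether $k$ theta constants impose $k$ independent conditions. We prove that they do, on every component of their common zero locus, as soon as $g\geq 20k\log_2(4k)$. The same holds for rational characteristics with arbitrary denominators. The range is optimal up to a logarithmic factor.
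\end{abstract}
\maketitle

\section*{Introduction}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$. By a \emph{characteristic} on $C$ we mean a line bundle $L=\kappa\otimes\eta$, where $\kappa$ is a theta characteristic and $\eta$ is torsion. After the choice of a homology basis, $L$ corresponds to a theta constant with rational characteristics, which by Riemann's Theorem vanishes exactly when $L$ is effective. The Serre dual $L^*:=K_C\otimes L^{-1}$ is again a characteristic, and $h^0(L^*)=h^0(L)$.

Given an even integer $N\geq 4$, we say that $L$ has level $N$ if $\eta^{N}$ is trivial. Such characteristics are globally defined over the moduli space $\M_g[N]$ of curves with a level $N$ structure, and we can consider the loci
$$
\Theta_L:=\{[C]\in\M_g[N]\,\vert\, h^0(C,L)>0\}=\Theta_{L^*}.
$$
For an odd theta characteristic $\Theta_L$ is the whole space, while for an even one it is a divisor, called a theta-null divisor (cf. \cite{FaH}, \cite{T2}).

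The problem of finding the dimension of an intersection of several theta-null divisors comes from the classical attempts to describe special curves through their vanishing theta constants. Accola studied it in genus five (cf. \cite{Ac}). Teixidor proved that the general curve with a vanishing theta-null has only one, so that two of these divisors meet in codimension $2$ (cf. \cite{T1}). Schneider showed that $g-2$ suitably chosen theta-null divisors are transverse along the hyperelliptic locus (cf. \cite{Sc}); for special characteristics this gives one component of the right dimension, but it says nothing about the others. To our knowledge, in arbitrary genus the problem has been open for three or more divisors. We prove the following:

\begin{thm}\label{thm:main}
Let $k\geq1$ and $g\geq 20k\log_2(4k)$. Let $L_1,\ldots,L_k$ be characteristics of level $N$, none of which is an odd theta characteristic and no two of which are equal or Serre dual. Then $\Theta_{L_1}\cap\ldots\cap\Theta_{L_k}$ is nonempty and has pure codimension $k$ in $\M_g[N]$. At a very general point of any of its components the $\Theta_{L_i}$ are smooth transverse divisors, and the only effective characteristics are the $L_i$, the $L_i^*$ and the odd theta characteristics.
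\end{thm}

The bound does not depend on $N$. Some restriction on $k$ is necessary: the hyperelliptic locus has codimension $g-2$ and its curves have $2^{g-1}(2^g+1)-\binom{2g+1}{g}$ vanishing theta-nulls, so for $g\geq4$ the statement is false when $k=g-2$. Thus our range falls short of the best possible one by at most a factor of order $\log g$. We do not know how to remove this factor.

We deduce Theorem \ref{thm:main} from a statement of Gieseker-Petri type, which involves all the characteristics of a curve at once. Set
$$
\Lambda_L:=\textstyle\bigwedge^2H^0(L)\ \textrm{ if }L=L^*,\qquad \Lambda_L:=H^0(L)\otimes H^0(L^*)\ \textrm{ if }L\neq L^*,
$$
and call $\wt(L):=\dim\Lambda_L$ the \emph{weight} of $L$. A \emph{system} is a finite set $\Sigma$ of characteristics in which no two distinct elements are Serre dual, and $\wt(\Sigma)$ is the sum of their weights. Taking Wronskians defines the Gaussian map
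$$
\psi_\Sigma:\Lambda_\Sigma:=\bigoplus_{L\in\Sigma}\Lambda_L\longrightarrow H^0(C,K_C^{2}).
$$

\begin{thm}\label{thm:petri}
Let $c\geq 1$ and $g\geq 20c\log_2(4c)$. Let $Z\subset\M_g$ be an irreducible closed subvariety of codimension at most $c$, and let $[C]\in Z$ be very general. Then, for every system $\Sigma$ on $C$, the map $\psi_\Sigma$ is injective and $\wt(\Sigma)\leq\codim Z$.
\end{thm}

For a single theta characteristic with $r+1$ sections the weight is $\binom{r+1}{2}$. Harris proved that this number bounds the codimension of the corresponding locus from above (cf. \cite{Ha}). Teixidor determined the dimension of this locus for $r\leq 4$ (cf. \cite{T1}), Nagaraj described its tangent space in terms of the Gaussian map (cf. \cite{Na}), and G. Farkas constructed components of the expected codimension for several further values of $r$ (cf. \cite{FaG}).

The difficulty is that $Z$ is arbitrary, so that we cannot choose the curves to which it specializes. Eisenbud and Harris (cf. \cite{EH}) and Edidin (cf. \cite{Ed}) overcame this for Brill-Noether loci of codimension one and two by using the cohomology of moduli spaces in low degree. We apply the same principle in higher codimension.

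In the first section we show that a subvariety of small codimension has nonzero class in the rational cohomology of $\M_g$. The proof rests on Faber's class $\lambda_g\lambda_{g-1}$ and on the curvature of the Hodge bundle.

In the second section we combine this with Harer's Stability Theorem. It follows that curves in $Z$ can be pinched along many loops, which we may select according to $\Sigma$. In the limit, the Gaussian map yields the evaluation of $\Lambda_\Sigma$ at the pairs of points lying over the nodes. These limits of theta characteristics go back to Cornalba (cf. \cite{Co}), and thin handles are used in \cite{ADH} to control spaces of harmonic spinors.

The characteristics may acquire new sections in the limit. In the last section we prove that, if $\psi_\Sigma$ is not injective, their size must grow by a definite factor. This can happen only a logarithmic number of times, and both theorems follow.

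\section{Some preliminary results}
We first make the Gaussian map explicit. Write $C$ as a quotient of the unit disc $\D$, with coordinate $u$. Fix a theta characteristic $\kappa$ and trivialize its pullback to $\D$ by $\sqrt{du}$. We give every torsion line bundle $\eta$ its flat structure with finite holonomy, and we identify it with a character of $\pi_1(C)$. The sections of $\kappa\otimes\eta$ are then the holomorphic functions $f$ on $\D$ such that $f\sqrt{du}$ transforms under $\pi_1(C)$ by this character.

Eigenspaces of distinct characters are linearly independent. Hence $\Lambda_\Sigma$ is identified with a space of skew-symmetric functions on $\D^2$, namely the span of
$$
(f\wedge f^*)(x,y):=f(x)f^*(y)-f^*(x)f(y),\qquad f\in H^0(L),\ f^*\in H^0(L^*),\ L\in\Sigma.
$$
The Gaussian map is
$$
\psi_\Sigma(f\wedge f^*)=\Big(f\,\frac{df^*}{du}-f^*\frac{df}{du}\Big)du^2.
$$
The same formula holds in any local coordinate $z$, provided that sections are expressed in terms of $\sqrt{dz}$ and of dual flat frames of $\eta$ and $\eta^{-1}$. We write $\psi_L$ when $\Sigma=\{L\}$.

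For theta characteristics the next lemma is contained in \cite{Na}.

\begin{lem}\label{lem:tangent}
Let $T\subset\M_g[N]$ be a reduced locally closed subvariety along which $h^0(L)$ is constant. At every point of $T$, the image of $\psi_L$ annihilates the Zariski tangent space to $T$.
\end{lem}
\begin{proof}
Represent a tangent vector by a \v Cech cocycle of vector fields $v=v(z)\partial_z$. The corresponding first order deformations of $L$ and $L^*$ are glued by means of the Lie derivative
$$
\mathcal L_v(f\sqrt{dz})=\big(vf'+\tfrac12v'f\big)\sqrt{dz}.
$$
By Grauert's Theorem, any $s\in H^0(L)$ and $s^*\in H^0(L^*)$ extend locally along $T$. Therefore $\mathcal L_vs$ and $\mathcal L_vs^*$ are coboundaries, and
$$
v\cdot\psi_L(s\wedge s^*)=s\,\mathcal L_vs^*-s^*\mathcal L_vs
$$
is zero in $H^1(C,K_C)$.
\end{proof}

Let $Z\subset\M_g$ be irreducible and closed. We call $[C]\in Z$ \emph{very general} if the following holds for every $N$. Each point of $\M_g[N]$ over $[C]$ is a smooth point of the reduced preimage of $Z$, and at this point the numbers $h^0(L)$ and $\rk\psi_\Sigma$ take their generic values on the component through it, for all $L$ and $\Sigma$ of level $N$. This removes countably many proper closed subsets from $Z$.

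\begin{cor}\label{cor:rank}
If $[C]\in Z$ is very general, then $\rk\psi_\Sigma\leq\codim Z$ for every system $\Sigma$, and $h^0(L)\leq\codim Z+1$ for every characteristic $L$.
\end{cor}
\begin{proof}
The first inequality follows from Lemma \ref{lem:tangent}. For the second, fix $f\neq0$ in $H^0(L)$ and note that $\psi_L(f\wedge f^*)=0$ only if $f^*/f$ is constant.
\end{proof}

Our next goal is to prove that the class of $Z$ does not vanish. We need a transversality statement.

\begin{lem}\label{lem:transverse}
Let $C$ be non hyperelliptic, set $H:=H^0(K_C)$, and let $U\subset H^0(K_C^2)$ be a subspace of dimension at most $g-2$. There exist $\omega,\omega'\in H$ such that $\omega H+\omega'H$ has dimension $2g-1$ and meets $U$ only in $0$.
\end{lem}
\begin{proof}
The multiplication morphism $\PP H\times\PP H\to\PP H^0(K_C^2)$ is finite, because it pulls $\mathcal O(1)$ back to an ample bundle. The preimage of $\PP U$ thus has dimension at most $g-3$, and $\omega H\cap U=0$ for a general $\omega$. Let $D$ be the divisor of such an $\omega$. The restriction $H^0(K_C^2)\to H^0(K_C^2\vert_D)$ has kernel $\omega H$, so it is injective on $U$.

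By the General Position Theorem (cf. \cite{ACGH}, Ch. III), a nonzero element of $W:=H/\langle\omega\rangle$ vanishes in at most $g-2$ of the $2g-2$ distinct points of $D$. Hence the product of two nonzero elements of $W$ is nonzero, and we get a second finite morphism
$$
\PP W\times\PP W\longrightarrow\PP H^0(K_C^2\vert_D).
$$
Again the preimage of $\PP U$ has dimension at most $g-3<\dim\PP W$. For a general $\omega'$, the space $\omega'W$ therefore has dimension $g-1$ and meets $U\vert_D$ only in $0$.
\end{proof}

We denote by $\E$ the Hodge bundle and by $\lambda_i$ its Chern classes.

\begin{prop}\label{prop:class}
Let $Z\subset\M_g$ be an irreducible closed subvariety of codimension $e\leq g-3$. Then $[Z]\cdot\lambda_1^{g-2-e}\neq0$ in $H^{2g-4}(\M_g,\QQ)$. In particular $[Z]\neq0$.
\end{prop}
\begin{proof}
The kernel of $H^*(\overline\M_g,\QQ)\to H^*(\M_g,\QQ)$ is spanned by classes pushed forward from $\overline\M_{g-1,2}$ and from the products $\overline\M_{i,1}\times\overline\M_{g-i,1}$ (cf. \cite{De}, Cor. 8.2.8). The class $\lambda_g\lambda_{g-1}$ pulls back to zero on all of these spaces (cf. \cite{Fab}). So it suffices to prove that
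\begin{equation}\label{eq:positive}
[\overline Z]\cdot\lambda_g\lambda_{g-1}\lambda_1^{g-2-e}>0.
\end{equation}
For a family of stable curves over a smooth projective base, which is smooth outside a normal crossing divisor, the Chern numbers of $\E$ are the integrals over the open part of the corresponding products of Chern forms $c_p$ of the Hodge metric (cf. \cite{CKS}, \S5 and \cite{Ko}, \S5). Let $\widetilde Z\subset\M_g[N]$ be a component of the preimage of $Z$. Up to a positive factor, the left hand side of \eqref{eq:positive} is then the integral of $c_g\wedge c_{g-1}\wedge c_1^{g-2-e}$ over the smooth locus of $\widetilde Z$.

Fix a smooth point $[C]\in\widetilde Z$ and an orthonormal basis $\omega_1,\ldots,\omega_g$ of $H^0(K_C)$. We view quadratic differentials as cotangent vectors. By Griffiths' formula (cf. \cite{Gr}), up to a positive constant and transposition, the curvature matrix of $\E$ at $[C]$ is
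$$
R_{ij}=\sum_{l}(\omega_i\omega_l)\wedge\overline{(\omega_j\omega_l)}.
$$
Let $\omega=\sum a_l\omega_l$, where the $a_l$ are independent standard complex Gaussian variables. The mean of $a_{l_1}\cdots a_{l_p}\bar a_{m_1}\cdots\bar a_{m_p}$ is the number of permutations which carry $(l_1,\ldots,l_p)$ to $(m_1,\ldots,m_p)$. Since permuting $1$-forms introduces the sign of the permutation, for every $I\subset\{1,\ldots,g\}$ the minor $\det(\sqrt{-1}R_{ij})_{i,j\in I}$ is the mean of
$$
P_I(\omega):=\bigwedge_{i\in I}\sqrt{-1}\,(\omega_i\omega)\wedge\overline{(\omega_i\omega)}.
$$
It follows that $c_g\wedge c_{g-1}$ is a positive multiple of the mean, over independent $\omega$ and $\omega'$, of
$$
\sum_{\vert I\vert=g-1}P_{\{1,\ldots,g\}}(\omega)\wedge P_I(\omega').
$$
Similarly $c_1$ is semipositive, so our integrand is everywhere nonnegative.

As $\dim Z\geq 2g$, we may take $C$ non hyperelliptic. Then $c_1$ is positive definite at $[C]$ by Noether's Theorem. Apply Lemma \ref{lem:transverse} to the conormal space of $\widetilde Z$. For a suitable $I$ and a nonempty open set of pairs $(\omega,\omega')$, the $2g-1$ covectors $\omega_1\omega,\ldots,\omega_g\omega$ and $\omega_i\omega'$, $i\in I$, are independent on the tangent space to $\widetilde Z$. Hence the integrand is strictly positive at $[C]$.
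\end{proof}

\section{Specialization to nodal curves}
We use Harer's Stability Theorem \cite{Har} in the range obtained by Boldsen and Randal-Williams (cf. \cite{Wa}, Theorems 1.1 and 1.2).

\begin{thm}\label{thm:harer}
Let $S$ be a closed oriented surface and $S'\subset S$ a subsurface of genus $h$ with one boundary component. The homomorphism from the mapping class group of $S'$ to that of $S$ is surjective on homology in degrees at most $2h/3$.
\end{thm}

Throughout this section we fix $c\geq1$, an irreducible closed subvariety $Z\subset\M_g$ of codimension $e\leq c$, and a system $\Sigma$ with at most $c+1$ elements on a very general curve of $Z$. We choose a common level $N$ for its elements and a point of $\M_g[N]$ over this curve, and we call $\widetilde Z$ the component of the preimage of $Z$ through that point. The system extends over all of $\M_g[N]$, and $h^0(L)$ and $\rk\psi_\Sigma$ will denote the generic values along $\widetilde Z$. The Galois group of $\M_g[N]\to\M_g$ permutes the components over $Z$ transitively, and translating the pair $(\widetilde Z,\Sigma)$ does not change these values.

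We fix a theta characteristic $\kappa$ and write $L=\kappa\otimes\eta_L$ for $L\in\Sigma$. Let $\gamma$ be a simple closed curve and $z$ a holomorphic embedding in $\CC$ of an annulus around it. We say that $\kappa$ \emph{bounds} along $\gamma$ if $dz$ has a single valued square root in $\kappa$. This means that the class of $\gamma$ is a zero of the quadratic form $q$ which $\kappa$ defines on homology modulo $2$ (cf. \cite{Jo}).

\begin{lem}\label{lem:pinch}
Let $\delta\geq1$ satisfy $g-\delta\geq4c+2$. After translating $(\widetilde Z,\Sigma)$, there is a sequence of curves in $\widetilde Z$ which converges in $\overline\M_g$ to an irreducible curve with exactly $\delta$ nodes, and whose vanishing cycles $\gamma_1,\ldots,\gamma_\delta$ have the following properties:
\begin{enumerate}
\item $\kappa$ bounds along every $\gamma_j$.
\item There are loops $\gamma'_j$, crossing $\gamma_j$ once and missing the other $\gamma_i$, such that all the $\eta_L$ have trivial holonomy along every $\gamma_j$ and $\gamma'_j$.
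\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be a surface of genus $g$, with mapping class group $\Gamma$ and Teichm\"uller space $\T_g$, so that $\M_g[N]=\T_g/\Gamma[N]$. Cut $S$ along a circle into subsurfaces $S'$ and $S''$ of genera $3c$ and $g-3c$. Let $\Gamma'\subset\Gamma$ be the mapping class group of $S'$, and set $G:=\Gamma'\cap\Gamma[N]$. As $G$ has finite index in $\Gamma'$, Theorem \ref{thm:harer} shows that
$$
H_{2e}(\T_g/G,\QQ)\longrightarrow H_{2e}(\M_g,\QQ)
$$
is surjective. By Proposition \ref{prop:class}, there is a $2e$-cycle $\alpha$ on $\T_g/G$ whose image in $\M_g[N]$ has nonzero intersection number with some component of the preimage of $Z$. After a translation, this component is $\widetilde Z$.

We now choose the loops. On $H_1(S'',\ZZ)$, each character $\eta_L$ has the form $x\mapsto\exp(2\pi\sqrt{-1}\,(v_L\cdot x)/N)$ for some $v_L\in H_1(S'',\ZZ)$. Every vector of a unimodular symplectic lattice lies in a unimodular plane. By splitting off such planes one at a time, we find a unimodular sublattice of rank $2(c+1)$ which contains all the $v_L$. Its orthogonal complement has rank at least $2(\delta+1)$, and all the $\eta_L$ are trivial on it. By the classification of quadratic forms modulo $2$, this complement has a symplectic basis $(a_j,b_j)$ such that $q(a_j)=0$ for $j\leq\delta$. We represent $a_j,b_j$ by curves $\gamma_j,\gamma'_j$ which form part of a geometric symplectic basis of $S''$. They satisfy (1) and (2).

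Take Fenchel-Nielsen coordinates for a pants decomposition containing $\partial S'$ and $\gamma_1,\ldots,\gamma_\delta$. For $0<s\leq1$, let $F_s:\T_g\to\T_g$ multiply the lengths of the $\gamma_j$ by $s$ and leave the other coordinates unchanged. This map modifies only the hyperbolic structure of $S''$ and commutes with $\Gamma'$. The cycles $F_s(\alpha)$ on $\T_g/G$ are therefore defined and homologous to $\alpha$, so the image of each of them meets $\widetilde Z$.

Let $A\subset\T_g$ be a compact set whose image contains the support of $\alpha$. For every $\nu\geq1$ we get a point $p_\nu\in A$ such that $F_{1/\nu}(p_\nu)$ maps into $\widetilde Z$. Along a subsequence the $p_\nu$ converge. Then the curves $F_{1/\nu}(p_\nu)$ converge to a stable curve in which exactly the $\gamma_j$ are pinched (cf. \cite{HK}). This curve is irreducible because the union of the $\gamma_j$ does not disconnect $S$.
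\end{proof}

We describe a neighborhood of the limit by plumbing (cf. \cite{ACG}, Ch. XI and \cite{HK}). Set $g':=g-\delta$. Let $(X_b,x_1,y_1,\ldots,x_\delta,y_\delta)$, for $b$ in a small ball $B$, be the Kuranishi family of the pointed normalization of the limit curve. Choose coordinates $z_j$ and $w_j$, depending holomorphically on $b$, which identify disjoint neighborhoods of $x_j$ and $y_j$ with discs of radius $2$. For $\tau$ in a small polydisc $P\subset\CC^\delta$, let $C_{b,\tau}$ be the curve obtained from $X_b$ by the plumbing
$$
z_jw_j=t_j,\qquad t_j:=\tau_j^N.
$$
In the parameters $(b,t)$ this is a Kuranishi family of the nodal curve.

Let $P^\circ\subset P$ be the locus where no $\tau_j$ vanishes. The monodromy over $B\times P^\circ$ is generated by $N$-th powers of Dehn twists. So the moduli map admits finitely many lifts
$$
\phi:B\times P^\circ\longrightarrow\M_g[N],
$$
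which are local isomorphisms. For one of them, a subsequence of the curves in Lemma \ref{lem:pinch} is the image of a sequence converging to a point of $B\times\{0\}$. We fix this lift.

The cores of the necks are the vanishing cycles. Since (1) and (2) are topological conditions, they hold over the whole of $B\times P^\circ$. By (1), the restriction of $\kappa$ to the complement of the vanishing cycles defines a theta characteristic $\kappa'$ on $X_b$, with local frames $\sqrt{dz_j}$ and $\sqrt{dw_j}$. By (2), each $\eta_L$ defines a torsion bundle $\eta'_L$ on $X_b$. We set
$$
L':=\kappa'\otimes\eta'_L,\qquad\Sigma':=\{L'\,\vert\,L\in\Sigma\}.
$$
The homology of $C_{b,\tau}$ is generated by the $\gamma'_j$ and by the loops missing all the $\gamma_j$. So a product of the $\eta_L^{\pm1}$ which becomes trivial on $X_b$ was already trivial. Hence $\Sigma'$ is a system in bijection with $\Sigma$, and $L'$ is a theta characteristic if and only if $L$ is.

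The loop $\gamma'_j$ determines a path from $x_j$ to $y_j$ in $X_b$. We lift it to the universal cover $\D$ of $X_b$, and we denote its endpoints again by $x_j,y_j$. The flat trivialization of $\eta'_L$ on $\D$ gives frames near these two points, and by (2) they agree across the neck.

We say that a subspace $\Lambda\subset\Lambda_{\Sigma'}$ is \emph{of type $\Sigma$} if
$$
\Lambda=\bigoplus_{L\in\Sigma}V_L\wedge V_{L^*},
$$
where $V_L\subset H^0(L')$ and $V_{L^*}\subset H^0(L'^*)$ are subspaces of dimension $h^0(L)$, which coincide when $L=L^*$. Such a space has dimension $\wt(\Sigma)$.

Finally, let $\mathcal Z$ be the closure of $\phi^{-1}(\widetilde Z)$ in $B\times P$. It is a union of irreducible components of the preimage of $\overline Z$, so it is analytic of pure codimension $e$. The set
$$
\mathcal Z_0:=\mathcal Z\cap(B\times\{0\})
$$
is nonempty, and each of its components has codimension at most $c$ in $B$.

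\begin{lem}\label{lem:neck}
For every $b\in\mathcal Z_0$ there is a subspace $\Lambda$ of type $\Sigma$ on $X_b$ such that the map
$$
\Lambda\longrightarrow\CC^\delta,\qquad\xi\longmapsto\big(\xi(x_j,y_j)\big)_j,
$$
has rank at most $\rk\psi_\Sigma$.
\end{lem}
\begin{proof}
Choose points $(b_\nu,\tau_\nu)\in\phi^{-1}(\widetilde Z)$ converging to $(b,0)$, at which the $h^0(L)$ and $\rk\psi_\Sigma$ take their generic values. Call $C_\nu$ the corresponding curves. Fix area forms on the curves of the family over $B$, and metrics on the bundles $L'$ and $L'^*$, all varying smoothly. We give $H^0(C_\nu,L)$ and $H^0(C_\nu,L^*)$ the $L^2$ norm over the complement in $X_{b_\nu}$ of the discs $\vert z_j\vert<1/2$ and $\vert w_j\vert<1/2$, and we choose orthonormal bases.

Consider one neck and drop the index $j$. In the flat frames fixed above, an element of one of these bases can be written as
$$
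\Big(\sum_{l\in\ZZ}f_lz^l\Big)\sqrt{dz}=\Big(\sum_{l\in\ZZ}h_lw^l\Big)\sqrt{dw}.
$$
We have $\sqrt{dw}=\sigma z^{-1}\sqrt{dz}$, where $\sigma$ is a square root of $-t$ which depends on $\kappa$ but not on $L$. Therefore
\begin{equation}\label{eq:laurent}
f_{-1-l}=\sigma t^lh_l,\qquad h_{-1-l}=-\sigma t^lf_l.
\end{equation}
The $L^2$ bound gives a uniform bound on the circles $\vert z\vert=1$ and $\vert w\vert=1$, and hence on all the $f_l$ and $h_l$. By \eqref{eq:laurent}, the polar parts tend to zero locally uniformly away from $z=0$ and $w=0$. So our sections are locally uniformly bounded away from the marked points, and along a subsequence they converge there to sections which are holomorphic on all of $X_b$. The limits are still orthonormal. They span subspaces $V_L$ and $V_{L^*}$ of dimension $h^0(L)$, and these define $\Lambda$.

For a quadratic differential $\theta$ on $C_\nu$, let $\rho(\theta)$ be the coefficient of $z^{-2}dz^2$ in its expansion on the neck. If $s$ and $s^*$ are basis elements for $L$ and $L^*$, then \eqref{eq:laurent} gives
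$$
\rho\big(\psi_\Sigma(s\wedge s^*)\big)=\sum_{l+m=-1}(m-l)f_lf^*_m=-\sigma\sum_{l\geq0}(2l+1)\,t^l\,(f_lh^*_l-f^*_lh_l).
$$
After division by $-\sigma$, this has the same limit as $f_0h_0^*-f_0^*h_0$. That limit is the value at $(x,y)$ of the corresponding element of $\Lambda$, times a nonzero constant which comes from the changes of coordinates and is the same for all $L$.

Thus, up to rescaling its rows, the matrix of the evaluation map is the limit of the matrices of $(\sigma_j^{-1}\rho_j\circ\psi_\Sigma)_j$. Each of these has rank at most $\rk\psi_\Sigma$.
\end{proof}

After giving up $c$ of the nodes, we can place the others freely.

\begin{prop}\label{prop:key}
Let $n\geq1$ and assume that $g':=g-n-c\geq4c+2$. There exist an irreducible closed subvariety $Z'\subset\M_{g'}$ of codimension at most $c$, a very general $[X]\in Z'$, and a system $\Sigma'$ on $X$ as above, with the following property. For any $n$ points of $\D^2$ there is a subspace $\Lambda\subset\Lambda_{\Sigma'}$ of type $\Sigma$ on which the evaluation at these points has rank at most $\rk\psi_\Sigma$.
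\end{prop}
\begin{proof}
Take $\delta=n+c$, and consider the map $B\to\T_{g'}$ which forgets the marked points. On a small connected open subset of the smooth locus of $\mathcal Z_0$, it is a submersion onto a connected submanifold $B'\subset\T_{g'}$. Both $B'$ and the fibers have codimension at most $c$, the latter inside the spaces of $2\delta$ points on a fixed curve.

Let $Z'$ be the Zariski closure of the image of $B'$ in $\M_{g'}$. It is irreducible of codimension at most $c$. By Baire's Theorem, some point of $B'$ is a very general curve $X$ of $Z'$. The fiber over it is a submanifold of codimension at most $c$ in $X^{2\delta}$, so locally it projects submersively onto some $2\delta-c$ of the factors. In particular, after renumbering, the first $n$ pairs $(x_j,y_j)$ fill an open subset of $(\D^2)^n$. By Lemma \ref{lem:neck}, a space $\Lambda$ as in the statement exists for every point of this open set.

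The spaces of type $\Sigma$ are parametrized by a product $\mathbb G$ of Grassmannians, and the bound on the rank defines a closed analytic subset of $(\D^2)^n\times\mathbb G$. By the Proper Mapping Theorem its image in $(\D^2)^n$ is analytic. Since this image has interior points, it is the whole of $(\D^2)^n$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:petri}}
We keep the notation of the previous section, and we apply Proposition \ref{prop:key} with $n=6c$. Thus $X$ has genus $g-7c$, which we assume to be at least $4c+2$. There are two cases, according to the size of $\wt(\Sigma')$.

\begin{lem}\label{lem:small}
If $\wt(\Sigma')\leq6c$, then $\psi_\Sigma$ is injective and $\wt(\Sigma)\leq c$.
\end{lem}
\begin{proof}
As $\Lambda_{\Sigma'}$ is a space of functions of dimension at most $6c$, it is mapped injectively by the evaluation at suitable $6c$ points of $\D^2$. On any subspace of type $\Sigma$ this map has rank $\wt(\Sigma)$. Proposition \ref{prop:key} and Corollary \ref{cor:rank} give $\wt(\Sigma)\leq\rk\psi_\Sigma\leq c$.
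\end{proof}

\begin{lem}\label{lem:large}
If $\Sigma=\{L\}$ and $\wt(L')>6c$, then $h^0(L)\leq\frac34h^0(L')$.
\end{lem}
\begin{proof}
Set $m:=h^0(L)$, $M:=h^0(L')$ and $s:=\lceil 2c/M\rceil$. Corollary \ref{cor:rank}, applied to $Z'$, gives $M\leq c+1$, and so
$$
2c\leq sM\leq 2c+M-1\leq3c.
$$
Choose points $u_i\in\D$, indexed by $i\in\ZZ/M$, such that the evaluation at these points is an isomorphism on both $H^0(L')$ and $H^0(L'^*)$. We consider the $sM$ pairs
\begin{equation}\label{eq:pairs}
(u_i,u_{i+d}),\qquad i\in\ZZ/M,\quad1\leq d\leq s.
\end{equation}

\textbf{(I):} $L\neq L^*$. Here $M^2>6c$, so $s\leq M$ and the ordered pairs \eqref{eq:pairs} are distinct. Choose a deck transformation $\beta$ on which $\eta'_L$ takes a value $\chi$ with $\chi^2\neq1$. Up to a nonzero factor independent of $f$ and $f^*$, the value of $f\wedge f^*$ at $(x,\beta y)$ is
$$
\chi^{-1}f(x)f^*(y)-\chi f^*(x)f(y).
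$$
We add the pairs $(u_i,\beta u_{i+d})$ to our list. The evaluations at the resulting $2sM\leq6c$ pairs then span all the functionals $f\otimes f^*\mapsto f(u_i)f^*(u_{i+d})$.

Complete the list to $6c$ pairs arbitrarily, and let $V_L$ and $V_{L^*}$ be given by Proposition \ref{prop:key}. There are sets $I,J\subset\ZZ/M$ of $m$ elements such that the evaluations at the $u_i$, for $i\in I$ and for $i\in J$, are bases of the duals of $V_L$ and $V_{L^*}$ respectively. The functionals with $i\in I$ and $i+d\in J$ are independent on $V_L\otimes V_{L^*}$. For each $d$ there are at least $2m-M$ of them. Hence
\begin{equation}\label{eq:count}
s(2m-M)\leq\rk\psi_L\leq c.
\end{equation}

\textbf{(II):} $L=L^*$. Here $M(M-1)>12c$, so $M\geq5$ and $s<(M+5)/6<M/2$. The pairs \eqref{eq:pairs} are therefore distinct even as two-element sets. Complete them to $6c$ pairs, let $V_L$ be given by Proposition \ref{prop:key}, and choose $I$ as before. The evaluations at the pairs with $i,i+d\in I$ are independent on $\bigwedge^2V_L$, so \eqref{eq:count} holds again.

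In both cases $c\leq sM/2$, and \eqref{eq:count} yields $2m-M\leq M/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
We fix $c$ and set $g_i:=4c+2+7ci$. All the assertions below refer to very general curves in arbitrary irreducible closed subvarieties of codimension at most $c$. This allows us to apply them inductively to the curve $X$ of Proposition \ref{prop:key}.

We start with a single characteristic, and we claim that for $g\geq g_i$
$$
\wt(L)>c\quad\Longrightarrow\quad h^0(L)\leq(3/4)^i(c+1).
$$
For $i=0$ this is Corollary \ref{cor:rank}. Let $i\geq1$ and $\wt(L)>c$. By Lemma \ref{lem:small} we have $\wt(L')>6c$. The inductive hypothesis thus applies to $L'$, and Lemma \ref{lem:large} proves the claim.

Let $a:=\lceil\log_{4/3}(2\sqrt c)\rceil$. For $g\geq g_a$, a characteristic of weight greater than $c$ would satisfy $h^0(L)\leq\sqrt c$. This is impossible, because $\wt(L)\leq h^0(L)^2$. So in this range every characteristic has weight at most $c$.

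Next we claim that, for $g\geq g_{a+i}$, every system $\Sigma$ with at most $\min\{6^i,c+1\}$ elements has weight at most $c$, and that $\psi_\Sigma$ is injective if $i\geq1$. We have just proved the case $i=0$. For $i\geq1$, split $\Sigma'$ into six systems with at most $6^{i-1}$ elements each. By induction $\wt(\Sigma')\leq6c$, and Lemma \ref{lem:small} applies.

Let $a':=\lceil\log_6(c+1)\rceil\geq1$, assume $g\geq g_{a+a'}$, and let $\Sigma$ be any system. We may discard its elements of weight zero. At most $c$ elements remain, since $c+1$ of them would contradict the last claim. Hence $\psi_\Sigma$ is injective, and $\wt(\Sigma)\leq\codim Z$ by Corollary \ref{cor:rank}.

It remains to estimate the genus. With $\ell:=\log_2(4c)\geq2$, we have $a\leq1+1.21\,\ell$ and $a'\leq0.62+0.39\,\ell$. Therefore
$$
g_{a+a'}\leq6c+7c\,(1.62+1.6\,\ell)=c\,(17.34+11.2\,\ell)\leq20c\ell.
$$
This completes the proof.
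\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A suitable power of the theta constant attached to $L_i$ is a section of a positive power of $\det\E$ on $\M_g[N]$, with zero set $\Theta_{L_i}$. If these $k$ sections had no common zero, then $\lambda_1^k$ would vanish in the rational cohomology of $\M_g[N]$, and hence in that of $\M_g$. This contradicts Proposition \ref{prop:class} for $Z=\M_g$.

So the intersection is nonempty, and any component $\widetilde Z$ of it has codimension at most $k$. An effective characteristic which is not an odd theta characteristic has positive weight. Let $\Sigma$ be any system containing $L_1,\ldots,L_k$ on a very general curve of $\widetilde Z$. Theorem \ref{thm:petri} with $c=k$ gives
$$
k\leq\sum_{i=1}^k\wt(L_i)\leq\wt(\Sigma)\leq\codim\widetilde Z\leq k.
$$
Hence the codimension is $k$, each $L_i$ has weight $1$, and all characteristics other than the $L_i$ and $L_i^*$ have weight $0$. In particular each $\Theta_{L_i}$ is a divisor.

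At such a point $h^0(L_i)$ takes its least possible value on $\Theta_{L_i}$, so it is constant on $\Theta_{L_i}$ nearby. By Lemma \ref{lem:tangent}, the Zariski tangent space to the reduced divisor $\Theta_{L_i}$ is annihilated by the image of $\psi_{L_i}$. These images are $k$ independent lines, because $\psi_\Sigma$ is injective. Thus the divisors are smooth and transverse.
\end{proof}

The number of torsion points of a given order on an arbitrary theta divisor is studied in \cite{APS}. For Jacobians which move in a large family we obtain a bound for all orders at once.

\begin{cor}
Let $Z\subset\M_g$ be an irreducible closed subvariety of codimension $c\geq1$, with $g\geq20c\log_2(4c)$. A very general curve $C$ in $Z$ has at most $c$ vanishing theta-nulls, and a symmetric theta divisor of its Jacobian contains at most
$$
2^{g-1}(2^g-1)+2c
$$
torsion points. Each of the two bounds is attained for some $Z$.
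\end{cor}
\begin{proof}
These torsion points correspond to the effective characteristics on $C$. Apart from the odd theta characteristics they all have positive weight, so by Theorem \ref{thm:petri} they form at most $c$ sets $\{L,L^*\}$. For equality, apply Theorem \ref{thm:main} to $c$ even theta characteristics in the first case, and to $c$ characteristics with $L\neq L^*$ in the second.
\end{proof}

\end{document}
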